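\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\corr}[1]{\langle {#1} \rangle}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Tau-Functions and Topological Recursion Modulo a Prime]
{Explicit Formula for Witten-Kontsevich Tau-Function and Topological Recursion Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo a prime $p\geq 5$, the correlators of the Witten-Kontsevich tau-function are those of a single Schur function.
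We prove a finite formula of this kind for topological recursion on spectral curves of any genus and any ramification.
At a prime of good ordinary reduction, we determine exactly when the sum over all genera is rational modulo every power of $p$,
and we show that it is algebraic in all cases.
\end{abstract}

\maketitle

\section{Introduction}

The Witten-Kontsevich tau-function \cite{Witten, Kon}
$$Z_{WK} = \exp \sum_{g \geq 0} \Big\langle \exp \sum_{d \geq 0} (2d+1)!!\, T_{2d+1} \tau_d \Big\rangle_g$$
collects the intersection numbers of $\psi$-classes in all genera.
Zhou \cite{Zhou} found its expansion in Schur functions.
Formulas for its $n$-point functions \cite{BDY} and for its expansion in Schur $Q$-functions \cite{MM, LY} followed.
These results give the coefficients, but they do not sum the genus expansion.
That expansion diverges in general:
if only $\tau_2$ is inserted, one already gets a formal solution of the first Painlev\'e equation.
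The same problem arises for the topological recursion \cite{EO, BE},
whose partition functions are assembled from copies of $Z_{WK}$ and its $r$-spin analogues.

We show that the genus expansion can be summed modulo prime powers.
Write $s_\lambda$ for a Schur function, regarded as a polynomial in the power sums $\pi_1, \pi_2, \dots$.
Let $p \geq 5$ be a prime and let $D$ be any partial derivative of positive order in $T_1, T_3, \dots$.
The simplest case of our result is the following congruence of power series in $T_3, T_5, \dots$:
\be \label{eqn:WK}
D \log Z_{WK} \big|_{T_1=0} \equiv D \log s_{(\frac{p-1}{2}, \dots, 2,1)} \big|_{T_1=0} \pmod p,
\ee
where $\pi_l = lT_l - \delta_{l,3}$.
So Zhou's infinite sum of Schur functions may be replaced by one Schur function with shifted argument.
For the $r$-spin tau-function the staircase is replaced by the largest partition $\lambda(r,p)$ that is both an $r$-core and a $p$-core.

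The general result is Theorem \ref{thm:Main}.
It concerns a spectral curve $(\Sigma,x,y)$ of arbitrary genus with good ordinary reduction at $p$.
Let $r_a$ be the order of the ramification point $a$, and let $\mathsf C$ be the Cartier operator.
The behavior of the genus expansion is governed by one condition:
\be \tag{$*$}
\mathsf C(y\,dx)/dx \text{ has no pole at the ramification points.}
\ee
We prove:
\begin{itemize}
\item[(A)] If $(*)$ holds, then modulo $p$ the correlators, summed over all genera, are the logarithmic derivatives of the polynomial
$$Z^\flat = \prod_a s_{\lambda(r_a,p)}(P_{a,1}/\hbar, P_{a,2}/\hbar, \dots) \cdot 1,$$
where the $P_{a,l}$ are explicit commuting first order operators.
\item[(B)] The sums over all genera are rational functions modulo every power of $p$ if and only if $(*)$ holds.
\item[(C)] With or without $(*)$, they are algebraic modulo every power of $p$.
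\end{itemize}
For example, the Painlev\'e I coefficients $\corr{\tau_2^{3g-3}}_g/(3g-4)!$ are eventually periodic modulo every integer prime to $30$.
No integrable hierarchy is used in the proofs, and this is what allows $\Sigma$ to have positive genus.
We make no claim about the free energies $\omega_{g,0}$, about non-ordinary primes, or about curves with logarithmic $x$ or $y$.

Two observations drive the proof.
Kac and Schwarz \cite{KS} described $Z_{WK}$ by a point of the Sato Grassmannian that is stable under two operators.
After the dilaton shift is undone, these operators are $x = \zeta^r$ and $d/dx$, with $r=2$.
In characteristic zero no monomial point of the Grassmannian is stable under both,
but in characteristic $p$ the ring $\mathbb F_p[\zeta^r,\zeta^p]$ is. This gives (A).
Secondly, the $W_{1+\infty}$-constraints of Fukuma, Kawai and Nakayama \cite{FKN} factorize modulo prime powers.
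They then confine all correlators to an auxiliary algebraic curve, and this gives (B) and (C).
The auxiliary curve is modelled on the spectral curve of the $p$-curvature of a connection \cite{Katz1, Kon2}.

The staircase Schur functions are the polynomial tau-functions of Adler and Moser \cite{AM}.
Kaneko and Ochiai \cite{KO} studied a specialization of them modulo $p$.
The partition $\lambda(r,p)$ is due to Olsson and Stanton \cite{OS}.
Statement (C) is an analogue, for divergent series, of the theorems of Furstenberg, Deligne and Denef-Lipshitz on diagonals; see \cite{DL, RY}.
In positive genus we normalize the recursion by the unit-root subspace, as Mazur and Tate do for the $p$-adic sigma function \cite{MT},
and we use Katz's method of expansion coefficients \cite{Katz2}.

Section 2 contains background material, and Section 3 recalls the $W$-constraints.
The theorem is stated in Section 4. Its three parts are proved in Sections 5, 6 and 7.

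\section{Preliminaries}

Throughout, $p$ is an odd prime, $\bk$ is a finite field of characteristic $p$, $O$ is its ring of Witt vectors, and $K = O[1/p]$.
We write $M = p^e$ for a power of $p$, and $A = O/M$.

\subsection{The partition $\lambda(r,p)$} \label{sec:core}
Let $2 \leq r < p$. The semigroup
$$\Gamma = r\bN + p\bN = \{n_1 < n_2 < \cdots\}$$
has $\kappa = (r-1)(p-1)/2$ gaps. Define $\lambda = \lambda(r,p)$ by $\lambda_i = \kappa + i-1-n_i$.
Its size is $(r^2-1)(p^2-1)/24$ \cite{OS}.
For example, $\lambda(2,p) = (\frac{p-1}{2}, \dots, 1)$ and $\lambda(3,5) = (4,2,1,1)$.

The hook lengths of $\lambda$ are the positive differences $n'-n$ with $n \in \Gamma$ and $n' \notin \Gamma$.
None of them is divisible by $p$.
Each coefficient of $s_\lambda$ in the power sums is a central character, which is an integer, divided by the product of the hook lengths.
Hence
\be \label{eqn:SchurInt}
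s_\lambda \in \bZ_{(p)}[\pi_1, \pi_2, \dots].
\ee
If $h_1 > h_2 > \cdots$ are the diagonal hook lengths, then the Murnaghan-Nakayama rule \cite{Macdonald} shows that
$\prod \pi_{h_i}$ has coefficient $\pm 1/\prod h_i$ in $s_\lambda$.

\subsection{Algebraic series and automatic arrays}
A series in $A[[u]]$, $u = (u_1,\dots,u_d)$, is \emph{rational} if it is a quotient of polynomials whose denominator has invertible constant term.
It is \emph{algebraic} if it is the reduction of a series in $O[[u]]$ that is algebraic over $K(u)$.
The algebraic series form the henselization $A\langle u\rangle$ of $A[u]$ at $(p,u)$.

An array $f: \bZ^d \to A$ is \emph{automatic} if its kernel
$$\{n \mapsto f(p^jn+i) \;:\; j \geq 0,\ i \in \{0,\dots,p^j-1\}^d\}$$
is finite. Arrays on $\bN^d$ are extended by zero.
Automatic arrays are closed under sums, pointwise products and integral affine changes of the indices.
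They are also closed under summation over one index, provided each sum is finite.
Indeed, the kernel of the sum lies in the $A$-span of the sums of the members of the kernel of $f$.

We use two known theorems.

\emph{Denef-Lipshitz} \cite{DL}. A series in $A[[u]]$ is algebraic if and only if its array of coefficients is automatic.
(The case of $O$ follows from that of $\bZ_p$ by choosing a basis.)

\emph{Artin approximation} \cite[Theorem 1.10]{Artin}.
Let $\bc$ be a finite set of further variables. Suppose that a family of series in $A\langle u,\bc\rangle$ vanishes after substituting
for $\bc$ some series in $(u)A[[u]]$. Then it also vanishes after substituting some series in $(u)A\langle u\rangle$.
The family may be infinite, because $A\langle u,\bc\rangle$ is noetherian.

\begin{lem} \label{lem:limit}
Let $f: \bN \times \bN^d \to A$ be automatic, and fix $l$.
Then $f(lp^{j!},n)$ is eventually constant as $j \to \infty$, and the limit is an automatic function of $n$.
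\end{lem}

\begin{proof}
The map $h(l,n) \mapsto h(pl,pn)$ acts on the finite kernel of $f$, so its powers are eventually periodic, with some period $\rho$.
Let $h$ be in the kernel and let the entries of $n$ be less than $p^i$.
Then $h(lp^j,n) = h'(lp^{j-i},0)$ for $j \geq i$, with $h'$ in the kernel.
So $h(lp^j,n)$ is eventually $\rho$-periodic in $j$.
The limits along the residue classes of $j$ modulo $\rho$, for all $h$, form a finite set of arrays.
This set is stable under the substitutions $n \mapsto pn+i'$ with $i' \in \{0,\dots,p-1\}^d$.
\end{proof}

\subsection{Spectral curves with good ordinary reduction} \label{sec:curve}
By this we mean the following data.
\begin{itemize}
\item[(1)] A smooth projective curve $\Sigma$ over $O$ with geometrically connected fibers, and a finite morphism $x: \Sigma \to \bP^1_O$.
The special fiber $\Sigma_\bk$ is ordinary, i.e., $\mathsf C$ is bijective on its holomorphic differentials.
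\item[(2)] The ramification points of $x$ on $\Sigma_K$, other than its poles, form a nonempty set of points $a \in \Sigma(O)$ with distinct reductions.
At each of them there is a formal coordinate $\zeta = \zeta_a$ over $O$ with $x = x(a) + c_a\zeta^{r_a}$, where $x(a) \in O$, $c_a \in O^\times$ and $r_a < p$.
\item[(3)] A function $y = y_0 + t_1y_1 + \cdots + t_qy_q$ with formal parameters $t_i$, $q \geq 0$.
The $y_i$ are rational functions on $\Sigma$, regular near the reductions of the points $a$.
The function $y_0 - y_0(a)$ is a coordinate at $a$ over $O$, and $x, y_0$ generate the function field of $\Sigma_\bk$.
\end{itemize}
Consider a curve over a number field whose function field is generated by $x$ and $y$, with $dy$ regular and nonzero at the ramification points.
It satisfies these conditions at all but finitely many of its ordinary primes. In genus zero every prime is ordinary.

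After enlarging $\bk$, we assume that $O$ contains the $r_a$-th roots of unity.
We also fix a point $o \in \Sigma(O)$ whose reduction differs from those of the $a$, and a rational function $w$ that is a coordinate at $o$ over $O$.
For a differential $\eta$, let $\eta[l]$ be the coefficient of $w^{l-1}dw$.

Let $U \subset H^1_{dR}(\Sigma_K)$ be the unit-root subspace of the crystalline Frobenius.
Since $\Sigma_\bk$ is ordinary, $U$ is a Lagrangian complement to the holomorphic differentials.
Let $B(z,z')$ be the symmetric bidifferential, with a double pole of biresidue one on the diagonal, such that $B(z,\cdot)$ has class in $U$.
In genus zero it is $dz\,dz'/(z-z')^2$.

We use indices $\alpha = (a,k)$ and $\beta = (b,l)$, where $a,b$ are ramification points and $k,l \geq 1$.
Define differentials $\xi_\alpha$ and numbers $\xi_\alpha^\beta$ by the expansions at $z=a$ and at $b$:
\be \label{eqn:xi}
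B(z,z') = \sum_{k \geq 1} k\zeta_a^{k-1}d\zeta_a \cdot \xi_{a,k}(z'), \qquad
\xi_{\alpha} = \delta_{a,b}\frac{d\zeta_b}{\zeta_b^{k+1}} + \sum_{l \geq 1} \xi_\alpha^{\beta}\, \zeta_b^{l-1}d\zeta_b.
\ee
Put $f_\alpha = \xi_\alpha/dx$.

\begin{lem} \label{lem:xi}
The numbers $\xi_\alpha^\beta$ and $\xi_\alpha[l]$ lie in $O$, and modulo $M$ they are automatic functions of $(k,l)$.
Modulo $p$ one has $\mathsf C\xi_{a,k} = \xi_{a,k/p}$, where the right-hand side is zero if $p \nmid k$.
\end{lem}

\begin{proof}
The expansion map $H^1_{dR}(\Sigma/O) \to O[[w]]dw/dO[[w]]$ commutes with Frobenius, which acts on the target semilinearly by $w \mapsto w^p$ \cite[\S V]{Katz2}.
An integral class in $U$ lies in the image of every power of Frobenius, so its expansion is exact modulo every power of $p$.
The class of $\xi_\alpha$ lies in $U$. Hence for fixed $\alpha$ the numbers $\xi_\alpha[l]/l$ are $p$-adically bounded.

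The polar part $d\zeta'/(\zeta'-\zeta) - d\zeta'/\zeta'$ has total residue zero.
By Serre duality it is the polar part of a differential on $\Sigma$ defined over the ring $O\langle\zeta\rangle$ of algebraic series.
We may assume that this differential vanishes at $\zeta=0$, and write it as $\sum_{k \geq 1} \zeta^k \xi^0_{a,k}$.
Apart from the polar part, its expansions at $o$ and at the ramification points are algebraic series over $O$ in two variables.
So the first assertion holds for the $\xi_\alpha^0$.

Let $\eta_1,\dots,\eta_h$ be an $O$-basis of the holomorphic differentials.
Since $\xi_\alpha$ and $\xi_\alpha^0$ have the same polar part, $\xi_\alpha = \xi_\alpha^0 + \sum_m g_{\alpha,m}\eta_m$ with $g_{\alpha,m} \in K$.
Choose $l_1,\dots,l_h$ so that the matrix $(\eta_m[l_i])$ is invertible modulo $p$.
The operator $\mathsf C$ permutes the finite set of holomorphic differentials on $\Sigma_\bk$, so
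$\eta_m[l_ip^{j!}] \equiv \eta_m[l_i] \pmod p$ for large $j$. As $\xi_\alpha[l_ip^{j!}] \to 0$, we get
$$(g_{\alpha,m})_m = -\lim_{j \to \infty} \big(\eta_m[l_ip^{j!}]\big)^{-1} \big(\xi^0_\alpha[l_ip^{j!}]\big)_i.$$
So the $g_{\alpha,m}$ lie in $O$, and by Lemma \ref{lem:limit} they are automatic in $k$ modulo $M$.

Finally, $\mathsf C\xi_{a,k} - \xi_{a,k/p}$ is holomorphic. By the first paragraph it is killed by a power of $\mathsf C$. So it is zero.
\end{proof}

Let $\cO_n$ be the local ring of $\Sigma^n$ at the generic point of its special fiber.
It is a discrete valuation ring with uniformizer $p$, and it is preserved by the divided derivatives $\pd_{x_i}^j/j!$.
By Lemma \ref{lem:xi} we have $f_\alpha \in \cO_1$ and $B/dx\,dx' \in \cO_2$. Moreover the divided derivatives of
$$B_{\rm reg}(z,z') = \frac{B(z,z')}{dx\,dx'} - \frac{1}{(x-x')^2},$$
restricted to $z=z'$, lie in $\cO_1$ and have expansions in $O((\zeta_a))$.

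\section{Bosonic Representation of the Partition Function}

\subsection{Correlators and $W$-constraints}
Let $\omega_{g,n}$ be the correlators of the topological recursion \cite{EO, BE} with $\omega_{0,1} = y\,dx$ and $\omega_{0,2}=B$.
Their sums over all genera are
$$W_n = \sum_{g:\,2g-2+n>0} \hbar^{2g-2+2n}\omega_{g,n}
= \sum_{\alpha_1,\dots,\alpha_n} F_{\alpha_1\cdots\alpha_n}\, \xi_{\alpha_1}(z_1)\cdots\xi_{\alpha_n}(z_n),$$
where $n \geq 1$ and $F_{\alpha_1\cdots\alpha_n} \in K[[\hbar,t]]$.
Introduce variables $v_\alpha$, put $\pd_\alpha = \pd/\pd v_\alpha$, and let
$$Z = \exp \sum_{n \geq 1} \frac{1}{n!} \sum F_{\alpha_1\cdots\alpha_n} v_{\alpha_1}\cdots v_{\alpha_n} \in K[v][[\hbar,t]].$$
Expand $y\,dx = \sum_l u_{b,l}\,\zeta^{l-1}d\zeta$ at $b$. Then $u_{b,l} \in O[t]$, and $u_{b,l}=0$ for $l<r_b$. Define
\be \label{eqn:P}
P_\beta = u_\beta + \hbar^2 l\, v_\beta + \sum_\alpha \xi_\alpha^\beta \pd_\alpha, \qquad \beta = (b,l).
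\ee
The $P_\beta$ commute because $B$ is symmetric, and $[\pd_\alpha,P_\beta] = \hbar^2 l\,\delta_{\alpha,\beta}$.
At each ramification point $a$ we have the Heisenberg field
$$\hat J = \sum_{k \geq 1} \big(\zeta^{-k-1}\pd_{a,k} + \zeta^{k-1}P_{a,k}\big)\frac{d\zeta}{dx}
= y + \sum_\alpha f_\alpha\pd_\alpha + \hbar^2\sum_{k \geq 1} k v_{a,k}\zeta^{k-1}\frac{d\zeta}{dx}.$$

Let $\cP = \bZ[\hbar][J^{[0]},J^{[1]},\dots]$, with the derivation $\pd J^{[i]} = (i+1)J^{[i+1]}$. Put $J = J^{[0]}$ and
$$S_m = (\hbar\pd + J)^m \cdot 1 \in \cP.$$
Each $Q \in \cP$ has a vertex operator $\hat Q$, given by Wick's rule.
One replaces $J^{[i]}$ by $\pd_x^i\hat J/i!$ and sums over partial pairings of the factors.
A pair contributes the corresponding derivative of $\hbar^2B_{\rm reg}$ on the diagonal, and the other factors are ordered with the $v$'s on the left.
Let $\Tr_a$ be the sum over the $r_a$ sheets of $x$ that meet at $a$, and put
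$$H_{a,m}(x) = \Tr_a \hat S_m.$$
The \emph{$W$-constraints} state that
\be \label{eqn:W}
H_{a,m}(x) Z \text{ has no pole at } x = x(a), \text{ for all } a \text{ and all } m \geq 1.
\ee
They follow from two known results.
Let $J_1,\dots,J_{r_a}$ be the values of $\hat J$ on the sheets.
The elementary symmetric polynomials in the $J_i$ generate the vertex algebra $\mathcal W(\mathfrak{gl}_{r_a})$ of central charge $r_a$,
and the topological recursion is equivalent to the regularity of their fields applied to $Z$ \cite[\S\S 3--5]{BBCCN}.
(This fixes our convention for the sign of $y$.)
Regularity on $Z$ is preserved by derivatives and normally ordered products, so it holds for every field of $\mathcal W(\mathfrak{gl}_{r_a})$.
By \cite[\S 5]{FKRW} this algebra contains the fermion bilinears that generate $W_{1+\infty}$, whose bosonic form is $\sum_i S_m(J_i)/m$.

\subsection{Uniqueness and integrality}

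\begin{lem} \label{lem:linear}
Let $\theta = \sum c_\alpha f_\alpha$ be a finite sum with coefficients in an $O$-module.
If $\Tr_a(y_0^j\theta)$ has no pole for all $a$ and all $0 \leq j < r_a$, then all $c_\alpha$ vanish.
\end{lem}

\begin{proof}
These powers of $y_0$ generate $O[[\zeta]]$ over $O[[x-x(a)]]$. Hence $c_{a,k} = \res \Tr_a(\zeta^k\theta)\,dx = 0$.
\end{proof}

\begin{lem} \label{lem:integral}
One has $\pd_\alpha \log Z \in O[v][[\hbar,t]]$.
In particular $F_{\alpha_1\cdots\alpha_n}$ lies in $O[[\hbar,t]]$, and it is divisible by $M$ if some index occurs more than $M$ times.
\end{lem}

\begin{proof}
Set $\deg\hbar = \deg t_i = 1$ and $\deg v_\alpha = -1$.
Let $\Phi_\alpha^{(d)}$ be the part of degree $d$ of $\pd_\alpha\log Z$. It vanishes for $d < 2$.
The part of degree $d$ of $Z^{-1}H_{a,m}Z$ is
$$m\Tr_a\Big(y_0^{m-1}\sum_\alpha \Phi_\alpha^{(d)}f_\alpha\Big)$$
plus an expression with integral coefficients in the $\Phi_\alpha^{(d')}$, $d'<d$, and their derivatives.
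The numbers $m \leq r_a$ are units. So Lemma \ref{lem:linear} for the module $K/O$ gives the claim by induction on $d$.
\end{proof}

Let $R$ be a quotient of $O$.
Call an $R$-linear map $E': R[X_\alpha] \to R[[\hbar,t]]$ \emph{admissible} if each monomial in $\hbar,t$ occurs in $E'(X^I)$ for only finitely many multi-indices $I$.
For a differential operator $D$ in the $v_\alpha$, define $E'(D)$ by ordering the $v$'s to the left, setting $v=0$, and replacing $\pd^I$ by $E'(X^I)$.
We say that $E'$ \emph{solves the constraints} if
\be \label{eqn:EW}
E'(\pd^I H_{a,m}(x)) \text{ has no pole at } x(a), \text{ for all } I,\ a \text{ and } 1 \leq m \leq r_a.
\ee
The functional $E(X^I) = \pd^IZ|_{v=0}$ is admissible and solves the constraints. Its cumulants are the $F_{\alpha_1\cdots\alpha_n}$.

\begin{lem} \label{lem:unique}
If $E'$ is admissible and solves the constraints over $R$, then $E' = E'(1)\cdot E$.
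\end{lem}

\begin{proof}
We may assume $E'(1) = 0$. Suppose $E' \neq 0$, and let $E_0$ be the coefficient in $E'$ of a monomial in $\hbar,t$ of least degree that occurs.
Let $X_\beta X^I$ be a monomial of largest degree on which $E_0$ is nonzero.
At $\hbar=t=0$ we have $H_{a,m} = \Tr_a(y_0+\sum f_\alpha\pd_\alpha)^m$.
So \eqref{eqn:EW} says that $m\Tr_a(y_0^{m-1}\sum_\alpha E_0(X_\alpha X^I)f_\alpha)$ has no pole.
This contradicts Lemma \ref{lem:linear}.
\end{proof}

\section{Main Theorem}

\subsection{An example}
Put $a_g = \corr{\tau_2^{3g-3}}_g/(3g-4)!$ for $g \geq 2$. The first intersection numbers are
$$\corr{\tau_2^3}_2 = \frac{7}{240}, \qquad \corr{\tau_2^6}_3 = \frac{1225}{144}, \qquad \corr{\tau_2^9}_4 = \frac{1816871}{48},$$
so $a_2,a_3,a_4 \equiv 1,7,5 \pmod{11}$. On the other hand, if only $\pi_3$ and $\pi_5$ are nonzero, then
$$s_{(5,4,3,2,1)} = \frac{\pi_3^5}{729} - \frac{\pi_5^3}{125}.$$
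Take $T_5 = t/15$, so that $\pi_3=-1$ and $\pi_5 = t/3$. Modulo $11$ the Schur function becomes a multiple of $1+4t^3$, and \eqref{eqn:WK} reads
$$\sum_{g \geq 2} a_gt^{3g-4} \equiv \frac{d}{dt}\log(1+4t^3), \quad \text{i.e.,} \quad a_g \equiv 7^{g-2} \pmod{11} \text{ for all } g \geq 2.$$

\subsection{Statement}
In terms of the expansion of $y\,dx$, the condition of the Introduction is
\be \tag{$*$}
u_{a,pl} \equiv 0 \pmod p \quad \text{for all } a \text{ and all } 0<l<r_a.
\ee
With the operators \eqref{eqn:P}, define
$$Z^\flat = \prod_a s_{\lambda(r_a,p)}\big|_{\pi_l = P_{a,l}/\hbar} \cdot 1.$$
By \eqref{eqn:SchurInt} this is a polynomial in $O[\hbar^{\pm1},t][v]$.

\begin{thm} \label{thm:Main}
Let $(\Sigma,x,y,B)$ be a spectral curve of any genus with good ordinary reduction, as in \S\ref{sec:curve}.

{\rm (A)} If $(*)$ holds, then $Z^\flat|_{v=0}$ is nonzero modulo $p$, and for all $n \geq 1$
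$$F_{\alpha_1\cdots\alpha_n} \equiv \pd_{\alpha_1}\cdots\pd_{\alpha_n}\log Z^\flat\big|_{v=0} \pmod p.$$

{\rm (B)} The following are equivalent.
\begin{itemize}
\item[(i)] Condition $(*)$ holds.
\item[(ii)] Modulo each power of $p$, only finitely many of the $F_{\alpha_1\cdots\alpha_n}$, $n \geq 1$, are nonzero, and they are rational in $\hbar,t$.
\item[(iii)] Modulo $p$, each $W_n/dx_1\cdots dx_n$ lies in the field $\bk(\Sigma^n)(\hbar,t)$.
\end{itemize}

{\rm (C)} Modulo each power of $p$, and without assuming $(*)$, the series $W_n$ vanishes for large $n$, and all $F_{\alpha_1\cdots\alpha_n}$ are algebraic.
The expansion of $W_n$ at $(o,\dots,o)$ is an algebraic series in $w_1,\dots,w_n,\hbar,t$.
\end{thm}

\begin{cor}
Let $p \geq 5$. Then \eqref{eqn:WK} holds.
When all but finitely many $T_l$ are set to zero, its left-hand side is rational modulo every power of $p$.
In particular $a_g$ is eventually periodic modulo every integer prime to $30$.
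\end{cor}

\begin{proof}
Take $\Sigma = \bP^1$, $x = \zeta^2/2$ and $y = -\zeta + \sum lT_l\zeta^{l-2}$, summed over finitely many odd $l \geq 3$.
Then $P_l = l(T_l+\hbar^2v_l) - \delta_{l,3}$, and $(*)$ holds.
The constraints \eqref{eqn:W} with $m \leq 2$ say that $Z$ does not involve the even variables and satisfies the Virasoro constraints of $Z_{WK}$.
So by the Witten-Kontsevich theorem, $F_{k_1\cdots k_n}$ at $\hbar=1$ is the derivative of $\log Z_{WK}$ in $T_{k_1},\dots,T_{k_n}$ at $T_1=0$.
All series are homogeneous for $\deg\hbar=3$ and $\deg T_l = 3-l$.
Thus denominators can be taken homogeneous of degree zero, and they keep an invertible constant term at $\hbar=1$.
Now apply (A) and (B).
For the last claim keep only $T_5$: a rational series in one variable over a finite ring has eventually periodic coefficients.
\end{proof}

Similarly, $x = \zeta^r/r$ and $y = -\zeta+\sum_{l>r} lT_l\zeta^{l-r}$ give the $r$-spin tau-function, up to a rescaling of the times \cite{BBCCN}.
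Here $(*)$ holds for $p > r+1$, and $Z^\flat$ is the single Schur function $s_{\lambda(r,p)}$.

\section{Derivation of the Explicit Formula}

\subsection{Fermionic form of the constraints}
Let $\Lambda$ be the ring of symmetric functions over $\bZ_{(p)}$. Put $\gamma_{-l} = \pi_l$ and $\gamma_l = l\,\pd/\pd\pi_l$ for $l>0$, and $\gamma_0=0$.
Let $x = \zeta^r$. Let $h_m(x)$ be the field obtained from $\sum_l\gamma_l\zeta^{-l-1}d\zeta/dx$ in the way $H_{a,m}$ is obtained from $\hat J$, with $\hbar=1$.
Its polar coefficients are
$$h_{m,j} = \res\, x^jh_m(x)\,dx, \qquad j \geq 0.$$
They preserve $\bZ_{(p)}[\pi] = \bZ_{(p)}[\pi_1,\pi_2,\dots]$, which is a proper subring of $\Lambda$.

The boson-fermion correspondence identifies $s_\mu$ with the wedge product of the half-forms $\zeta^{i-1-\mu_i}(d\zeta)^{1/2}$, $i \geq 1$.
Under it $\gamma_l$ is induced by multiplication by $\zeta^l$.
Since $h_m$ is a fermion bilinear, $h_{m,j}$ is induced by the operator
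$$f\cdot(dx)^{1/2} \mapsto m(-\pd_x)^{m-1}(x^jf)\cdot(dx)^{1/2}.$$
When $j = m-1$ this operator is diagonal, and the statement holds up to an additive constant.

\begin{prop} \label{prop:core}
Let $\lambda = \lambda(r,p)$, $1 \leq m \leq r$ and $j \geq 0$.
Then $h_{m,j}s_\lambda$ lies in the ideal of $\bZ_{(p)}[\pi]$ generated by $p$ and by $\pi_{pl}-\pi_l^p$ for $0<l<r$.
\end{prop}

\begin{proof}
Put $e_n = \zeta^{n-\kappa}(d\zeta)^{1/2}$, so that $s_\lambda = \bigwedge_{n \in \Gamma} e_n$.
Up to a factor independent of $n$ we have $e_n = \zeta^{n-(r-1)p/2}(dx)^{1/2}$. Therefore
$$x\,e_n = e_{n+r}, \qquad \pd_xe_n = \frac{1}{r}\Big(n-\frac{(r-1)p}{2}\Big)e_{n-r}.$$
If $n \in \Gamma$ and $n-r \notin \Gamma$, then $p$ divides $n$.
So modulo $p$ the span of the $e_n$, $n \in \Gamma$, is stable under $x$ and $\pd_x$.

Put $i = m-1-j$. The operator inducing $h_{m,j}$ sends $e_n$ to a multiple of $e_{n-ri}$.
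If $i<0$, then $h_{m,j}s_\lambda=0$. If $i>0$, the stability gives
\be \label{eqn:move}
h_{m,j}s_\lambda = p\sum_\mu c_\mu s_\mu, \qquad c_\mu \in \bZ_{(p)}.
\ee
Here each $\mu$ corresponds to a set $\Gamma' = (\Gamma\setminus\{n\})\cup\{n-ri\}$ with $n \in \Gamma$ and $n-ri \notin \Gamma$.
If $i=0$, then $s_\lambda$ is an eigenvector of $h_{m,j}$.
Since $h_{2,0}/2$ generates translations in $x$, we have $[h_{2,0},h_{m,m}] = -2m\,h_{m,m-1}$.
Both operators on the left preserve $\Lambda$ and send $s_\lambda$ into $p\Lambda$. So the eigenvalue is divisible by $p$.

It remains to treat \eqref{eqn:move}. We claim that $\Gamma'+pl \subset \Gamma'$ for $l \geq r$.
Indeed, $pl-ri = p(l-r)+r(p-i)$ is a nonzero element of $\Gamma$, so $n-ri+pl \in \Gamma\setminus\{n\}$.
If $n' \in \Gamma$ satisfied $n'+pl=n$, then $n-ri = n'+(pl-ri)$ would lie in $\Gamma$. This proves the claim.
It means that $\gamma_{pl}s_\mu=0$ for $l \geq r$.
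So the polynomial $h_{m,j}s_\lambda \in \bZ_{(p)}[\pi]\cap p\Lambda$ involves $\pi_{pl}$ only for $l<r$.

Replace each such $\pi_{pl}$ by $\pi_l^p$. Since $\pi_{pl}-\pi_l^p \in p\Lambda$, the result is still in $p\Lambda$.
It is a polynomial in the $\pi_l$ with $p \nmid l$, and by Newton's identities these are algebraically independent in $\Lambda/p\Lambda$.
Hence all its coefficients are divisible by $p$.
\end{proof}

\subsection{Proof of part (A)}
Take one set of power sums for each $a$.
The map $f \mapsto f(P/\hbar)\cdot 1$ carries $\gamma_{-l}$ and $\gamma_l$ to $P_{a,l}/\hbar$ and $\pd_{a,l}/\hbar$.
So it carries the $h_{m,j}$ to the polar coefficients of $H_{a,m}$, up to units of $O[\hbar^{\pm1}]$.

Let $0<l<r_a$. Condition $(*)$ gives $P_{a,pl}\cdot1 \equiv 0 \pmod p$.
For odd $p$ one has $(D_1+D_2)^p \equiv D_1^p+D_2^p$ whenever $[D_1,D_2]$ is a scalar.
Since $u_{a,l}=0$, this gives $P_{a,l}^p\cdot1 \equiv (\hbar^2l\,v_{a,l})^p$.
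Modulo $p$, multiplication by $v_{a,l}^p$ commutes with all our operators.
By Proposition \ref{prop:core}, the polar coefficients of $H_{a,m}Z^\flat$ with $m \leq r_a$ therefore lie in the ideal generated by $p$ and the $v_{a,l}^p$.
All their derivatives at $v=0$ vanish modulo $p$.

Put $L = \sum_a|\lambda(r_a,p)|$ and $E^\flat(X^I) = \hbar^L\pd^IZ^\flat|_{v=0}$.
We have shown that $E^\flat$ solves the constraints over $\bk$, and it is admissible because $Z^\flat$ is a polynomial.
By Lemma \ref{lem:unique},
\be \label{eqn:Eflat}
E^\flat \equiv E^\flat(1)\cdot E \pmod p.
\ee
Give $v_{a,l}$ the weight $l$. The part of highest weight of $Z^\flat$ is $\prod_a s_{\lambda(r_a,p)}$ evaluated at $\pi_l = \hbar l\,v_{a,l}$.
By \S\ref{sec:core} it contains a square-free monomial whose coefficient is nonzero modulo $p$.
So $E^\flat \not\equiv 0$, and hence $E^\flat(1) \not\equiv 0$. Taking cumulants in \eqref{eqn:Eflat} proves (A). \qed

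\section{The $W$-Constraints Modulo Prime Powers}

\subsection{The random field}
Regard the $X_\alpha$ as formal random variables with expectation $E$, and put
$$J(z) = y(z)+\sum_\alpha f_\alpha(z)X_\alpha+G(z).$$
Here $G$ is an independent centered Gaussian field.
Its covariance is $\hbar^2B/dx\,dx'$ at two different points, and $\hbar^2B_{\rm reg}$ is used for derivatives at the same point.
Let $J^{[i]}$ stand for $\pd_x^iJ/i!$.
A polynomial in the $X_\alpha$ and the $J^{[i]}(z_1),\dots,J^{[i]}(z_n)$ over $\bZ[\hbar]$ then has an expectation $\corr{\cdot} \in \cO_n[[\hbar,t]]$.

Let $Q \in \cP$, and let $\Pi$ be a polynomial in the $J^{[i]}(z_2),\dots,J^{[i]}(z_n)$.
By \eqref{eqn:xi}, the commutator of $\sum f_\alpha(z')\pd_\alpha$ with $\hat J(z)$ is $\hbar^2B/dx\,dx'$.
So by Wick's rule the expansion of $\corr{Q(z)\Pi}$ at $z=a$ is a combination of the $E(\pd^I\hat Q)$ with coefficients independent of $z$.
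Thus \eqref{eqn:W} gives:
\be \label{eqn:Wfun}
\Tr_a\corr{S_m(z)\,\Pi} \text{ has no pole at } x(a), \text{ for all } m \geq 1.
\ee

The next lemma says that high powers of any observable are deterministic.

\begin{lem} \label{lem:freeze}
The map $Q \mapsto \corr{Q^p} \bmod p$ is a ring homomorphism. For all polynomials $Q$ and $\Pi$ in the random variables,
$$\corr{Q^{M^2}\Pi} \equiv \corr{Q^p}^{M^2/p}\corr{\Pi} \pmod M.$$
\end{lem}

\begin{proof}
Introduce a source $\sigma_i$ for each variable occurring in $Q$ or $\Pi$.
Let $\Psi(\sigma)$ be the generating series of the cumulants of these variables.
It is the sum of a linear term, a Gaussian term, and $\log Z$ evaluated at integral linear forms in $\sigma$.
By Lemma \ref{lem:integral}, $\Psi_i = \pd\Psi/\pd\sigma_i$ lies in $\cO_n[\sigma][[\hbar,t]]$.
The commuting operators $D_i = \pd/\pd\sigma_i+\Psi_i$ act on this ring, and $\corr{Q} = Q(D)1|_{\sigma=0}$.

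By Jacobson's formula, $D_i^p$ is congruent modulo $p$ to multiplication by $\Psi_i^p+\pd_{\sigma_i}^{p-1}\Psi_i$.
So $Q(D)^p$ is congruent to multiplication by a function $g$, and $g(0) \equiv \corr{Q^p}$. This proves the first claim.

Write $Q(D)^{pM} = g^M+pD'$. Modulo $M$ the function $g^M$ commutes with the $D_i$, and hence with $pD'$.
Raising to the power $M/p$ gives $Q(D)^{M^2} \equiv g^{M^2/p} \pmod M$. Apply this to $\Pi(D)1$ and set $\sigma=0$.
\end{proof}

\subsection{Factorization of the constraints}
For $Q \in \cP$ we have $\pd^jQ \in j!\,\cP$. Hence
$$(\hbar\pd+J)^MQ = \sum_j\binom{M}{j}\hbar^j(\pd^jQ)\,S_{M-j} \equiv Q\,S_M \pmod M,$$
and so $S_{M+m} \equiv S_MS_m \pmod M$. The case $M=p$ gives $S_M \equiv S_p^{M/p} \pmod p$.
Put $N = M^3$. Then $S_N \equiv S_M^{M^2} \equiv S_p^{N/p} \pmod M$. Define
$$\Theta = \corr{S_p(z)^p}, \qquad Y = \Theta^{N/p^2} \in \cO_1[[\hbar,t]].$$
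Note that $Y \equiv y_0^N$ modulo $(p,\hbar,t)$. Lemma \ref{lem:freeze} gives, for all $j \geq 0$,
\be \label{eqn:factor}
\corr{S_{jN}\Pi} \equiv Y^j\corr{\Pi}, \qquad \corr{S_{jN+1}\Pi} \equiv Y^j\corr{J\,\Pi} \pmod M.
\ee

Put $\theta_{\alpha_2\cdots\alpha_n} = \pd_{\alpha_2}\cdots\pd_{\alpha_n}(Z^{-1}\hat JZ)|_{v=0}$.
For $n \geq 3$ this equals $\sum_\alpha F_{\alpha\alpha_2\cdots\alpha_n}f_\alpha$.
For $n \leq 2$ there is an extra term, whose product with $dx$ is regular at $a$.
The joint cumulant of $J(z),J(z_2),\dots,J(z_n)$ has the expansion $\sum\theta_{\alpha_2\cdots\alpha_n}(z)\prod_i f_{\alpha_i}(z_i)$ at $z=a$.
It is also a combination of moments $\corr{J(z)\Pi}$ with coefficients independent of $z$.
The $f_\alpha$ are linearly independent modulo $M$. So \eqref{eqn:Wfun} and \eqref{eqn:factor} give
\be \label{eqn:local}
\Tr_aY^j \text{ and } \Tr_a(Y^j\theta_{\alpha_2\cdots\alpha_n}) \text{ have no pole modulo } M, \text{ for all } j \geq 0.
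\ee

We also need $\Theta$ modulo $p$. Put $\mu_\alpha = E(X_\alpha^p)$.
Jacobson's formula gives $S_p \equiv J^p+\hbar^{p-1}\pd^{p-1}J$.
The odd moments of $G$ vanish, so $\corr{(\pd^iJ)^p} \equiv (\pd_x^iy)^p+\sum\mu_\alpha(\pd_x^if_\alpha)^p$.
The Cartier operator satisfies $\pd_x^{p-1}f = -(\mathsf C(f\,dx)/dx)^p$.
With Lemmas \ref{lem:xi} and \ref{lem:freeze} we obtain, modulo $p$,
\be \label{eqn:Theta}
\Theta \equiv y^{p^2}+\hbar^{p(p-1)}(\pd_x^{p-1}y)^p+\sum_{a,k}\big(\mu_{a,k}^p-\hbar^{p(p-1)}\mu_{a,pk}\big)f_{a,k}^{p^2}.
\ee
Near $a$ we have
\be \label{eqn:Cy}
\pd_x^{p-1}y \equiv -\sum_{l \geq 1}u_{a,pl}\,(\zeta^{l-1}d\zeta/dx)^p.
\ee
So $(*)$ holds exactly when $\pd_x^{p-1}y$ is regular modulo $p$ at every $a$.

\subsection{Proof of part (B)}
\emph{(i) implies (ii).}
By \eqref{eqn:Eflat}, $E(X_\alpha^j) \equiv 0 \pmod p$ for large $j$.
Lemma \ref{lem:freeze} then gives $\mu_\alpha \equiv 0 \pmod p$, and therefore
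\be \label{eqn:nil}
E(X_\alpha^{M^2}X^I) \equiv 0 \pmod M \quad \text{for all } \alpha \text{ and } I.
\ee
By \eqref{eqn:Theta} and \eqref{eqn:Cy}, $\Theta$ modulo $p$ is a power series in $\zeta^{p^2}$ over $\bk[[\hbar,t]]$, and its coefficient of $\zeta^{p^2}$ is invertible.
Since $M$ divides $N/p$, the class of $Y$ modulo $M$ depends only on $\Theta$ modulo $p$. So it lies in $A[[\zeta,\hbar,t]]$.

Let $Y = Y_1,\dots,Y_{r_a}$ be its values on the sheets at $a$, and put $\Delta = \prod_{i>1}(Y_1-Y_i)$.
Modulo $p$, $\Delta$ is $\zeta^{(r_a-1)N}$ times a unit. As $p$ is nilpotent in $A$, $\Delta$ divides a power of $\zeta$.
Write $\prod_{i>1}(s-Y_i) = \sum_jb_js^j$. For any $\theta$,
$$\Delta\cdot\theta = \sum_jb_j\Tr_a(Y^j\theta).$$
By \eqref{eqn:local}, the pole orders of all $\theta_{\alpha_2\cdots\alpha_n}$ modulo $M$ have a common bound.
So only finitely many indices occur in the $F_{\alpha_1\cdots\alpha_n}$ that are nonzero modulo $M$.
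By Lemma \ref{lem:integral} there are only finitely many such $F$.
By \eqref{eqn:nil} only finitely many moments $E(X^I)$ are nonzero modulo $M$.

Take these moments as unknowns, and set the others to zero.
Then \eqref{eqn:EW} and $E(1)=1$ form a linear system with coefficients in $A[\hbar,t]$.
By Lemma \ref{lem:unique} it has exactly one solution over $A[[\hbar,t]]$.
This ring is faithfully flat over the noetherian ring of rational series, so the solution is rational.
The cumulants are polynomials in the moments, so they are rational too.

\emph{(ii) implies (iii).} This is immediate.

\emph{(iii) implies (i).}
Work modulo $p$. The coefficients of the series $W_n/dx_1\cdots dx_n$ lie in the local ring $R$ of $\Sigma^n_\bk$ at the generic point of the small diagonal.
If the series is a rational function, then by faithful flatness it lies in the localization of $R[\hbar,t]$ at its maximal ideal containing $\hbar$ and $t$.
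So its derivatives restrict to rational functions on the diagonal.
It follows that $\Theta \in \bk(\Sigma)(\hbar,t)$. In particular $\Theta$ lies in the fraction field of $\bk[[\zeta_a,\hbar,t]]$.

Apply \eqref{eqn:local} with $M=p$, so that $Y = \Theta^p$.
Since $p>r_a$, Newton's identities show that $\Theta$ is integral over $\bk[[\zeta_a,\hbar,t]]$.
This ring is normal, so $\Theta$ is regular at $a$.
By \eqref{eqn:Theta} and \eqref{eqn:Cy}, the polar part of $\Theta\cdot(dx/d\zeta)^{p^2}$ at $a$ is
$$\sum_k\big(\mu_{a,k}^p-\hbar^{p(p-1)}\mu_{a,pk}\big)\zeta^{-(k+1)p^2}.$$
Hence the last sum in \eqref{eqn:Theta} vanishes. Then $\pd_x^{p-1}y$ is regular at every $a$, which is $(*)$. \qed

\section{Proof of Algebraicity}

We now prove (C). All congruences are modulo $M$ unless stated otherwise.

\subsection{Vanishing for large $n$}
Let $n \geq 3$, and suppose that $F_{(a,k)\alpha_2\cdots\alpha_n} \equiv 0$ for all $a$ and all $k<pN$.
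We claim that $\theta_{\alpha_2\cdots\alpha_n} \equiv 0$.

If not, take a nonzero coefficient of least degree in $\hbar,t$.
Multiply it by a power of $p$ so that it is nonzero and has coefficients in $p^{e-1}A \cong \bk$.
By \eqref{eqn:local} we get a nonzero sum $\theta = \sum c_\alpha f_\alpha$ over $\bk$ such that no $\Tr_a(y_0^{Nj}\theta)$ has a pole.
The ring $\bk[[x-x(a)]][y_0^N]$ is closed in $\bk[[\zeta]]$ and has elements of the coprime orders $r_a$ and $N$.
So it contains $\zeta^k$ for $k \geq pN$, and $c_{a,k} = \res\Tr_a(\zeta^k\theta)\,dx = 0$ for these $k$.
The other $c_{a,k}$ vanish by assumption. This is a contradiction.

By symmetry, $W_n \equiv 0$ as soon as $F_{\alpha_1\cdots\alpha_n} \equiv 0$ whenever all $k_i<pN$.
There are finitely many such indices, so for large $n$ one of them occurs more than $M$ times.
By Lemma \ref{lem:integral} there is an $n_0$ with $W_n \equiv 0$ for $n>n_0$.

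\subsection{Reduction to finitely many unknown series}
Let $d$ be the degree of $x$, and let $\Tr$ be the sum over all $d$ sheets.
For $0 \leq j<2d$, $n \leq n_0$ and $0 \leq j_i<d$, put
$$\rho_j = \Tr Y^j, \qquad \phi_{j_1\cdots j_n} = \Tr_{z_1}\cdots\Tr_{z_n}\Big(\prod_iY(z_i)^{j_i}\cdot\corr{J(z_1)\cdots J(z_n)}\Big).$$

\begin{lem} \label{lem:finite}
Modulo $M$, each of these power series in $\hbar,t$ has only finitely many distinct coefficients.
\end{lem}

\begin{proof}
By \eqref{eqn:factor}, each is congruent to a series
$$\Tr_{z_1}\cdots\Tr_{z_n}\corr{S_{m_1}(z_1)\cdots S_{m_n}(z_n)}$$
with fixed $m_i$. We consider this series in characteristic zero. Its coefficients lie in $\cO_n$ and are rational functions of $x_1,\dots,x_n$.

The expectation is a fixed polynomial in derivatives of $y$, $B/dx\,dx'$, $B_{\rm reg}$ and the $W_l/dx_1\cdots dx_l$.
The last of these have poles only at the ramification points.
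So at the poles of $x$ and $y$, and on the diagonals, the pole orders are bounded uniformly over all coefficients.
The poles at the ramification points cancel in the trace by \eqref{eqn:Wfun}.
Hence all coefficients lie in one finite-dimensional $K$-vector space.
Its intersection with $\cO_n$ is a finitely generated $O$-module, which is finite modulo $M$.
\end{proof}

So each $\rho_j$ and each $\phi_{j_1\cdots j_n}$ is congruent to a finite sum $g_0+\sum_ic_i(\hbar,t)g_i$,
where $g_i \in \cO_n/M$ and $c_i \in (\hbar,t)A[[\hbar,t]]$. Let $c$ be the finite list of all the series $c_i$ that occur.

These series determine the correlators.
The extension $\bk(\Sigma)/\bk(x)$ is separable and generated by $y_0$, hence also by $y_0^N$.
So $1,Y,\dots,Y^{d-1}$ is a basis over the functions of $x$, and the matrix $(\rho_{i+j})_{0 \leq i,j<d}$ is invertible.
The characteristic polynomial $s^d+\sum_{i<d}b_is^i$ of $Y$ is found from
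$$\sum_{i<d}b_i\,\rho_{i+j} = -\rho_{d+j}, \qquad 0 \leq j<d.$$
Then $Y$ is the root that Hensel's lemma produces from the simple root $Y|_{\hbar=t=0}$.
The inverse of $(\rho_{i+j})$ gives the basis $Y_0^*,\dots,Y_{d-1}^*$ dual to the powers of $Y$ under the trace, and
\be \label{eqn:recover}
\corr{J(z_1)\cdots J(z_n)} = \sum\phi_{j_1\cdots j_n}Y^*_{j_1}(z_1)\cdots Y^*_{j_n}(z_n).
\ee
From these moments form the $n$-th cumulant, multiply it by $dx_1\cdots dx_n$, and expand at $(a_1,\dots,a_n)$ in $A((\zeta_1))\cdots((\zeta_n))$.
The terms $y\,dx$ and $B$ contain no negative power of $\zeta_n$.
So the coefficient of $\prod\zeta_i^{-k_i-1}d\zeta_i$ is $F_{\alpha_1\cdots\alpha_n}$.

Now replace $c$ by indeterminates $\bc$ and perform the same steps.
We obtain series $\mathbf F_{\alpha_1\cdots\alpha_n} \in (\bc)A[[\bc]]$ with
$$\mathbf F_{\alpha_1\cdots\alpha_n}(c(\hbar,t)) \equiv F_{\alpha_1\cdots\alpha_n}.$$
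For $n>n_0$ we set $\mathbf F_{\alpha_1\cdots\alpha_n}=0$.
An iterated Laurent series has only finitely many terms with all exponents negative.
So each monomial in $\bc$ occurs in only finitely many of the $\mathbf F$.

\begin{lem} \label{lem:universal}
For fixed $a_1,\dots,a_n$, the coefficient of $\bc^\nu$ in $\mathbf F_{\alpha_1\cdots\alpha_n}$ is an automatic function of $(k_1,\dots,k_n,\nu)$.
\end{lem}

\begin{proof}
Consider the increasing sequence of rings
$$\cC_j = A\big\langle\zeta_1,\ \zeta_2/\zeta_1^j,\ \dots,\ \zeta_n/\zeta_{n-1}^j,\ \bc/\zeta_n^j\big\rangle$$
inside $A((\zeta_1))\cdots((\zeta_n))[[\bc]]$, and put $\cC = \bigcup_j\cC_j[1/\zeta_1\cdots\zeta_n]$.
By the theorem of Denef-Lipshitz and an affine change of indices, every element of $\cC$ has automatic coefficients.
It is enough to show that the construction takes place in $\cC$.

Suppose an element of $\cC$ is nonzero modulo $(p,\bc)$.
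For large $j$ its reduction modulo $p$ is its leading monomial times a unit of $\cC_j/p$. So it is invertible in $\cC$.
In particular $\cC$ contains the expansions of all elements of $\cO_n/M$, and the entries of the inverse of $(\rho_{i+j})$.

For Hensel's lemma, substitute $Y = Y|_{\bc=0}+\zeta_n^iY'$ into the characteristic polynomial.
Divide by $\zeta_n^i$ times the derivative of this polynomial at $Y|_{\bc=0}$, which is a unit.
If first $i$ and then $j$ is chosen large, the equation becomes $Y'+\sum_lb_l'Y'^l=0$ with all $b'_l$ in the maximal ideal of $\cC_j$,
and with $b'_0$ vanishing at $\bc=0$.
It has a solution in the henselian ring $\cC_j$ that vanishes at $\bc=0$.
All the remaining steps are ring operations.
\end{proof}

\subsection{End of the proof}
Write the constraints \eqref{eqn:EW} as equations for the cumulants, and substitute $\mathbf F$.
Each equation asks for the vanishing of one power series in $\hbar,t,\bc$.
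This series is a fixed coefficient in $\zeta$ of a polynomial in $\hbar$, $\zeta^{\pm1}$, derivatives of $y$ and $B_{\rm reg}$, series $\mathbf F$ with fixed indices, and sums
$$\sum_{\alpha_1,\dots,\alpha_l}\mathbf F_{\alpha_1\cdots\alpha_l\beta_1\cdots\beta_{l'}}\prod_{i=1}^l\pd_x^{j_i}f_{\alpha_i}$$
with fixed $\beta$'s.
By Lemmas \ref{lem:xi} and \ref{lem:universal}, its coefficients are obtained from automatic arrays by products, affine changes of indices and finite summations.
So it lies in $A\langle\hbar,t,\bc\rangle$.
The same holds for the differences that express the symmetry of $\mathbf F_{\alpha_1\cdots\alpha_n}$ in its indices.

All these series vanish at $\bc=c(\hbar,t)$.
By Artin approximation they also vanish at some algebraic series $\tilde c(\hbar,t)$ without constant term.
The $\mathbf F(\tilde c)$ are symmetric and have no constant term, and each monomial in $\hbar,t$ occurs in only finitely many of them.
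So they are the cumulants of an admissible functional $\tilde E$ with $\tilde E(1)=1$, and $\tilde E$ solves the constraints over $A$.
Lemma \ref{lem:unique} gives $\tilde E \equiv E$, that is,
$$F_{\alpha_1\cdots\alpha_n} \equiv \mathbf F_{\alpha_1\cdots\alpha_n}(\tilde c(\hbar,t)).$$

By Lemma \ref{lem:universal} and the theorem of Denef-Lipshitz, the series $\sum_{k}\mathbf F_{\alpha_1\cdots\alpha_n}\zeta_1^{k_1}\cdots\zeta_n^{k_n}$ is algebraic.
It remains so after substituting $\tilde c$.
Hence the coefficients of $F_{\alpha_1\cdots\alpha_n}$ are automatic, jointly in the $k_i$ and the exponents of $\hbar$ and $t$.
In particular each $F_{\alpha_1\cdots\alpha_n}$ is algebraic.
The coefficients of the expansion of $W_n$ at $(o,\dots,o)$ are $\sum F_{\alpha_1\cdots\alpha_n}\prod_i\xi_{\alpha_i}[l_i]$.
They are automatic by Lemma \ref{lem:xi}, so this expansion is algebraic as well.
This proves (C), and with it Theorem \ref{thm:Main}. \qed

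\end{document}
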